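\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bzero}{\mathbf{0}}

\begin{document}

\title{The Gaussian Two-way Relay Channel to within $\frac{1}{2}$ Bit
by One Linear Hash}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short, self-contained proof of the rate region of
Nam, Chung, and Lee for the full-duplex Gaussian two-way relay
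channel, which lies within $\frac{1}{2}$ bit of capacity for all
powers and noise variances. Each source draws its codewords
independently from one bin of a common linear hash function, and the
relay uses the hash to identify the sum of the transmitted codewords.
The proof needs no good lattices, nested codes, or covering lemma.
Its tools are a volume comparison, Chebyshev's inequality, and the
union bound.
\end{abstract}

\section{Introduction} \label{SEC:Intro}

We study the Gaussian two-way relay channel (TRC), in which two nodes
that cannot hear each other exchange messages through a relay. The
relay observes a noisy sum of the two transmitted signals. Since each
node knows its own signal, it is enough for the relay to deliver this
sum, and codes with additive structure allow it to do so without
learning either message.

For the symmetric channel, Wilson, Narayanan, Pfister, and Sprintson
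\cite{Wilson} achieved the rate
$\frac12\log(\frac12+\mathrm{SNR})$ in this way; see also
\cite{NazerGastpar}. In \cite{NCL}, Nam, Chung, and Lee treated
arbitrary powers and noise variances, and obtained a region within
$\frac12$ bit of the cut-set bound. Their proof rests on two theorems
of \cite{NCLnet}, which build on \cite{ErezZamir}. One provides a
chain of three lattices with Rogers and Poltyrev goodness properties,
and the other bounds the error of lattice decoding in the resulting
non-Gaussian noise.

Simpler routes have been found since. In \cite{OrdentlichErez}, it
was shown that goodness for quantization and for coding is enough for
this and many other results, and lattice chains with these properties
were constructed from first principles. One must still prove both
properties and control the norm of a dither that is uniform on a
Voronoi cell. For the point-to-point channel, the nested lattice
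argument was shortened further in \cite{Qi}, and the shaping lattice
was replaced by a discrete Gaussian distribution in
\cite{LingBelfiore,Campello}. A different route
\cite{Padakandla,Lim,Pastore} uses nested linear codes and joint
typicality. In \cite{Lim}, it yields the uplink rates of \cite{NCL}
by way of covering, packing, and Markov lemmas for linear codes,
followed by a quantization limit.

Much of the work in these proofs goes into shaping, that is, into
finding for each message a codeword that has both the algebraic
structure and the right statistics. In this paper, that step is
reduced to a one-line identity. We split the grid points of the power
ball into bins by a linear hash, select a bin with probability
proportional to its size, and draw the codewords independently from
that bin. Every codeword is then \emph{exactly} uniform on the grid
points of the ball and independent of the hash, however uneven the
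bins may be. Two messages may receive the same codeword, but the same
identity bounds the probability of this, and it does not affect the
relay, which decodes only the sum.

The ingredients have well-known origins. Recovering a sum from linear
hashes is the idea of K\"orner and Marton \cite{KornerMarton}. The
kernel of our hash is a mod-$p$ lattice of the kind averaged over by
Loeliger \cite{Loeliger}. The minimum mean-square error (MMSE)
scaling comes from \cite{ErezZamir}, and the standard count of grid
points in a ball is used as in \cite{OrdentlichErez}. The downlink
uses receiver side information as in \cite{NCL,Oechtering,Xie}. Two
earlier constructions are especially close to ours. The second scheme
of \cite{Wilson} intersects translates of one lattice with a ball and
decodes the real sum. It treats equal powers, and is analyzed through
minimum angle decoding, Blichfeldt's principle, and the
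Minkowski--Hlawka theorem. Muramatsu and Miyake \cite{Muramatsu}
select a bin exactly as we do, for point-to-point coding. They then
embed the message with a second hash, which calls for a
balanced-coloring lemma. Our contribution is the observation that
independent sampling from such bins suffices for the TRC, and the
short proof that results. The rate region itself is that of
\cite{NCL}.

Section \ref{SEC:Model} fixes the model, and Section \ref{SEC:Upper}
recalls the cut-set bound. The achievability theorem is stated and
proved in Section \ref{SEC:Ach}, and Section \ref{SEC:Concl} contains
closing remarks.

\section{System Model} \label{SEC:Model}

Nodes 1 and 2 hold independent messages $W_1$ and $W_2$, where $W_i$
is uniform on $\{1,\ldots,M_i\}$ and $M_i=\lceil 2^{nR_i}\rceil$. All
nodes are full-duplex. At time $t=1,\ldots,n$, the relay and node $j$
receive
\begin{equation*}
Y_R^{(t)}=X_1^{(t)}+X_2^{(t)}+Z_R^{(t)},\qquad
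Y_j^{(t)}=X_R^{(t)}+Z_j^{(t)},\quad j=1,2.
\end{equation*}
The noise samples $Z_k^{(t)}\sim\mathcal N(0,\sigma_k^2)$,
$k\in\{1,2,R\}$, are independent of each other and of the messages.
Each input is a function of the past outputs of the node that sends
it and, at nodes 1 and 2, of that node's message. Writing length-$n$
vectors in boldface, we impose the power constraints
\begin{equation*}
\|\bX_k\|^2\le nP_k,\qquad k\in\{1,2,R\}.
\end{equation*}
We take $P_1+P_2$, $P_R$, and the noise variances to be positive.

Whenever $i$ and $j$ appear together, $\{i,j\}=\{1,2\}$. Node $j$
estimates $W_i$ from $(W_j,\bY_j)$, and $P_e$ is the probability that
at least one of the two estimates is wrong. A rate pair is achievable
if some sequence of codes has $P_e\to0$, and the capacity region is
the closed convex hull of the achievable pairs. Logarithms are to
base 2, and $[x]^+=\max\{x,0\}$.

\section{An upper bound from the cut-set argument} \label{SEC:Upper}

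The cut-set bound \cite{CoverThomas}, evaluated for this channel in
\cite{NCL}, says that every pair in the capacity region satisfies
\begin{equation}
R_i\le\min\left\{\frac12\log\left(1+\frac{P_i}{\sigma_R^2}\right),\;
\frac12\log\left(1+\frac{P_R}{\sigma_j^2}\right)\right\},
\quad i=1,2. \label{EQ:Cutset}
\end{equation}
We use it only to measure the gap, and recall the standard argument
for completeness. Fano's inequality gives
$nR_i\le I(W_i;\bY_j|W_j)+o(n)$. Put $\bV=\bX_i+\bZ_R$. By induction
on $t$, the triple $(W_j,\bV,\bZ_j)$ determines $\bX_j$, $\bY_R$,
$\bX_R$, and $\bY_j$. Each noise sample is independent of the
messages, the other noise samples, and hence the current inputs, so
the chain rule gives
\begin{align*}
I(W_i;\bY_j|W_j)&\le I(W_i;\bV|W_j,\bZ_j)\le h(\bV)-h(\bZ_R),\\
I(W_i;\bY_j|W_j)&\le h(\bY_j)-h(\bZ_j).
\end{align*}
The Gaussian maximum entropy bound now yields (\ref{EQ:Cutset}).

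\section{An achievable rate region by linear hashing} \label{SEC:Ach}

Our goal is the following result, which is Theorem 1 of \cite{NCL}.

\begin{theorem} \label{TH:Main}
The capacity region of the Gaussian TRC contains every nonnegative
pair $(R_1,R_2)$ with
\begin{subequations} \label{EQ:Region}
\begin{align}
R_1&\le\min\left\{\left[\frac12\log\left(\frac{P_1}{P_1+P_2}
+\frac{P_1}{\sigma_R^2}\right)\right]^+,\;
\frac12\log\left(1+\frac{P_R}{\sigma_2^2}\right)\right\},\\
R_2&\le\min\left\{\left[\frac12\log\left(\frac{P_2}{P_1+P_2}
+\frac{P_2}{\sigma_R^2}\right)\right]^+,\;
\frac12\log\left(1+\frac{P_R}{\sigma_1^2}\right)\right\}.
\end{align}
\end{subequations}
\end{theorem}

To compare this with (\ref{EQ:Cutset}), put $s_i=P_i/\sigma_R^2$. The
downlink terms agree, and the uplink term in (\ref{EQ:Region}) is at
least $\frac12\log\max\{1,s_i\}$. The gap in $R_i$ is therefore at
most $\frac12\log\frac{1+s_i}{\max\{1,s_i\}}$, which never exceeds
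$\frac12$ bit and tends to zero as $s_i\to\infty$.

The rest of this section proves Theorem \ref{TH:Main}. We follow one
message pair through an uplink block and then a downlink block, each
of length $n$, and overlap the blocks at the end.

\subsection{Hashing scheme for the uplink}

All codewords will lie on the grid $\frac1n\mathbb Z^n$. For
$\bc\in\mathbb R^n$ and $Q\ge0$, define the discrete ball
\begin{equation*}
\cB(\bc,Q)=\left\{\bx\in\tfrac1n\mathbb Z^n:
\|\bx-\bc\|^2\le nQ\right\}.
\end{equation*}
Two facts about these balls serve both the uplink and the downlink.

\begin{theorem} \label{TH:Balls}
The following hold as $n\to\infty$.

\noindent a) There are numbers $\kappa_n$ such that, for each fixed
$Q>0$, we have $|\cB(\bc,Q)|=\Theta(\kappa_nQ^{n/2})$ uniformly in
$\bc$.

\noindent b) Fix $P,P'\ge0$ and $\sigma^2,\epsilon>0$. Let $\bX$,
$\bX'$, and $\bZ$ be independent, with $\bX$ uniform on
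$\cB(\bzero,P)$, $\bX'$ uniform on $\cB(\bzero,P')$, and
$\bZ\sim\mathcal N(\bzero,\sigma^2I)$. Put $\bS=\bX+\bX'$ and
$\alpha=\frac{P+P'}{P+P'+\sigma^2}$. Then
\begin{equation*}
\Pr\left\{\bS\in\cB\big(\alpha(\bS+\bZ),\,
\alpha\sigma^2+\epsilon\big)\right\}\to1.
\end{equation*}
\end{theorem}

\begin{IEEEproof}
a) The cubes of side $1/n$ centered at the grid points tile
$\mathbb R^n$ and have half-diagonal $\frac{\sqrt n}{2n}$. Those
centered in $\cB(\bc,Q)$ therefore cover the Euclidean ball about
$\bc$ of radius $\sqrt n(\sqrt Q-\frac1{2n})$, and lie inside the one
of radius $\sqrt n(\sqrt Q+\frac1{2n})$. Let $\kappa_n$ be $n^n$
times the volume of a ball of radius $\sqrt n$. For large $n$,
comparing volumes gives
\begin{equation*}
\kappa_n\left(\sqrt Q-\tfrac1{2n}\right)^n\le|\cB(\bc,Q)|
\le\kappa_n\left(\sqrt Q+\tfrac1{2n}\right)^n,
\end{equation*}
and both bounds are $\Theta(\kappa_nQ^{n/2})$.

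b) The vector $\bS$ is a grid point, and expanding the square gives
\begin{equation*}
\frac{\|\bS-\alpha(\bS+\bZ)\|^2}{n}\le
(1-\alpha)^2\left(P+P'+\frac{2\langle\bX,\bX'\rangle}{n}\right)
-2\alpha(1-\alpha)\frac{\langle\bS,\bZ\rangle}{n}
+\alpha^2\frac{\|\bZ\|^2}{n}.
\end{equation*}
The set $\cB(\bzero,P)$ is invariant under permutations and sign
changes of the coordinates, so $\bX$ has mean zero and covariance
$\lambda I$ with $\lambda\le P$. Hence
$E\langle\bX,\bX'\rangle^2\le nPP'$ and
$E\langle\bS,\bZ\rangle^2\le n(P+P')\sigma^2$. By Chebyshev's
inequality, the two inner products divided by $n$ tend to $0$ in
probability, and $\|\bZ\|^2/n$ tends to $\sigma^2$. The right side
thus tends in probability to
$(1-\alpha)^2(P+P')+\alpha^2\sigma^2=\alpha\sigma^2$.
\end{IEEEproof}

Now fix $\epsilon>0$ and take the MMSE coefficients
\begin{equation*}
\alpha_R=\frac{P_1+P_2}{P_1+P_2+\sigma_R^2},\qquad
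\alpha_j=\frac{P_R}{P_R+\sigma_j^2},\quad j=1,2.
\end{equation*}
For $k\in\{1,2,R\}$, put $N_k=\alpha_k\sigma_k^2+\epsilon$ and
\begin{equation*}
\cA_k=\cB(\bzero,P_k),\qquad
\cL_k=\cB(\alpha_k\bY_k,N_k),\qquad
L_k=\max_{\bc}|\cB(\bc,N_k)|.
\end{equation*}
Node $k$ will transmit only points of $\cA_k$, so its power
constraint always holds. It will decode from the list $\cL_k$, which
has at most $L_k$ points.

By Bertrand's postulate, there is a prime $p$ with
$nL_R<p\le2nL_R$. Draw $\mathbf a$ uniformly from
$\{0,\ldots,p-1\}^n$ and define the hash
\begin{equation*}
\phi(\bx)=\langle\mathbf a,n\bx\rangle \bmod p,\qquad
\bx\in\tfrac1n\mathbb Z^n.
\end{equation*}
This is an additive map into $\mathbb Z/p\mathbb Z$. If $\bt\ne\bt'$
are two points of the same ball $\cB(\bc,N_R)$, then
\begin{equation}
\Pr\{\phi(\bt)=\phi(\bt')\}=1/p. \label{EQ:Hash}
\end{equation}
Indeed, $\phi(\bt'-\bt)$ is uniform unless $p$ divides every
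coordinate of $n(\bt'-\bt)$. In that case the ball would contain the
$p+1$ grid points $\bt+\frac{\ell}{p}(\bt'-\bt)$, $\ell=0,\ldots,p$,
which is impossible because $p>L_R$.

\vspace{2mm}\noindent\textbf{Encoding}\vspace{2mm}

The values of $\phi$ split $\cA_i$ into at most $p$ nonempty
\emph{bins}. For $i=1,2$, draw $\bU_i$ uniformly from $\cA_i$, with
$\phi$, $\bU_1$, and $\bU_2$ independent. Given these, draw all the
codewords independently, taking $\bX_i(1),\ldots,\bX_i(M_i)$
uniformly from the bin of $\cA_i$ that contains $\bU_i$. These random
choices are part of the code and are known to all nodes. Node $i$
sends $\bX_i(w)$ for message $w$.

Given $\phi$, a bin $\cF$ of $\cA_i$ is selected with probability
$|\cF|/|\cA_i|$. For each $\bx\in\cF$, we therefore have
\begin{equation}
\Pr\{\bX_i(w)=\bx\mid\phi\}
=\frac{|\cF|}{|\cA_i|}\cdot\frac1{|\cF|}=\frac1{|\cA_i|}.
\label{EQ:Uniform}
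\end{equation}
The same cancellation shows that, for $w\ne w'$,
\begin{equation}
\Pr\{\bX_i(w)=\bX_i(w')\mid\phi\}
=\sum_{\cF}\frac{|\cF|}{|\cA_i|}\cdot\frac1{|\cF|}
\le\frac p{|\cA_i|}. \label{EQ:Repeat}
\end{equation}

Fix the transmitted messages $(w_1,w_2)$ and write
$\bX_i=\bX_i(w_i)$. Probabilities are taken over the code and the
noise. The two codebooks are independent given $\phi$, so
(\ref{EQ:Uniform}) shows that $\bX_i$ is uniform on $\cA_i$ and that
\begin{equation}
\phi,\ \bX_1,\ \bX_2,\ \bZ_R\ \text{ are mutually independent.}
\label{EQ:Indep}
\end{equation}

\vspace{2mm}\noindent\textbf{Decoding}\vspace{2mm}

The relay decodes the real sum $\bT=\bX_1+\bX_2$, which belongs to
the sumset $\cT=\cA_1+\cA_2$. Whatever the messages are,
$\phi(\bT)=\phi(\bU_1)+\phi(\bU_2)$, so the relay knows the hash of
$\bT$ in advance. If exactly one point of $\cL_R\cap\cT$ has this
hash, the relay takes that point as $\hat\bT$. Otherwise it sets
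$\hat\bT=\bzero$.

By Theorem \ref{TH:Balls} b), $\Pr\{\bT\notin\cL_R\}\to0$. Now
condition on a value of $(\bX_1,\bX_2,\bZ_R)$ for which
$\bT\in\cL_R$. This fixes $\bT$ and $\cL_R$ and, by (\ref{EQ:Indep}),
leaves the distribution of $\phi$ unchanged. By (\ref{EQ:Hash}), some
other point of $\cL_R$ shares the hash of $\bT$ with probability at
most $L_R/p<1/n$. Hence, for any $M_1$ and $M_2$,
\begin{equation}
\Pr\{\hat\bT\ne\bT\}\le\Pr\{\bT\notin\cL_R\}+\frac1n\to0.
\label{EQ:Up}
\end{equation}

\subsection{Downlink phase}

For each $\bt\in\cT$, draw $\bX_R(\bt)$ uniformly from $\cA_R$,
independently of each other and of everything else. The relay sends
$\bX_R(\hat\bT)$. Node $j$ knows $\bX_j$, and declares the message
$w\in\{1,\ldots,M_i\}$ if it is the only one with
\begin{equation}
\bX_R\big(\bX_i(w)+\bX_j\big)\in\cL_j. \label{EQ:Test}
\end{equation}
If no message or several messages pass this test, we count an error.

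Let $\cL_j^*=\cB\big(\alpha_j(\bX_R(\bT)+\bZ_j),N_j\big)$ be the list
that node $j$ would form if the relay sent $\bX_R(\bT)$. Let $E_j$ be
the event that the test (\ref{EQ:Test}), run with $\cL_j^*$ in place
of $\cL_j$, fails to single out $w_i$. Since $\cL_j=\cL_j^*$ whenever
$\hat\bT=\bT$, both messages are decoded correctly outside the event
\begin{equation}
\{\hat\bT\ne\bT\}\cup E_1\cup E_2. \label{EQ:Union}
\end{equation}

We now bound $\Pr\{E_j\}$. The word $\bX_R(\bT)$ is uniform on
$\cA_R$ and independent of $\bZ_j$. By Theorem \ref{TH:Balls} b) with
$P=P_R$ and $P'=0$, the true message $w_i$ passes the test with
probability tending to one. Next, take $w\ne w_i$. By
(\ref{EQ:Repeat}), $\bX_i(w)=\bX_i$ with probability at most
$p/|\cA_i|$. Given any source codebooks with $\bX_i(w)\ne\bX_i$, we
have $\bX_i(w)+\bX_j\ne\bT$. The word tested in (\ref{EQ:Test}) is
then uniform on $\cA_R$ and independent of $\cL_j^*$, so it passes
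with probability at most $L_j/|\cA_R|$. The union bound gives
\begin{equation}
\Pr\{E_j\}\le o(1)+(M_i-1)
\left(\frac{p}{|\cA_i|}+\frac{L_j}{|\cA_R|}\right).
\label{EQ:Down}
\end{equation}

\subsection{Achievable rates}

Take any pair in the region (\ref{EQ:Region}), multiply it by some
$\theta\in(0,1)$, and call the result $(R_1,R_2)$. If $R_i=0$, then
$M_i=1$ and the last term of (\ref{EQ:Down}) is zero. If $R_i>0$,
then $P_i>0$ and $R_i$ is strictly below both of its bounds in
(\ref{EQ:Region}). Since
\begin{equation*}
\frac{P_i}{\alpha_R\sigma_R^2}
=\frac{P_i}{P_1+P_2}+\frac{P_i}{\sigma_R^2},\qquad
\frac{P_R}{\alpha_j\sigma_j^2}=1+\frac{P_R}{\sigma_j^2},
\end{equation*}
we can choose $\epsilon$ so small that each positive $R_i$ is less
than both $\frac12\log(P_i/N_R)$ and $\frac12\log(P_R/N_j)$. By
Theorem \ref{TH:Balls} a) and $p\le2nL_R$, the last term of
(\ref{EQ:Down}) is then
\begin{equation*}
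O\left(n\,2^{nR_i}\left(\frac{N_R}{P_i}\right)^{n/2}
+2^{nR_i}\left(\frac{N_j}{P_R}\right)^{n/2}\right)\to0.
\end{equation*}
Together with (\ref{EQ:Up}), this bounds the probability of
(\ref{EQ:Union}) by some $\eta_n\to0$ that does not depend on
$(w_1,w_2)$. Averaging over the messages, we find for each $n$ a
realization of the code whose error probability is at most $\eta_n$.

Finally, use this deterministic code to send $K$ independent message
pairs in $K+1$ blocks. Pair $b$ uses the uplink in block $b$ and the
downlink in block $b+1$, and idle transmitters send $\bzero$. The
relay is then causal. The source encoders ignore what they receive,
and the relay's signal does not enter $\bY_R$, so each pair sees
exactly the system analyzed above. Thus $P_e\le K\eta_n\to0$ for
fixed $K$, and $\frac K{K+1}(R_1,R_2)$ is achievable. The capacity
region is closed, so letting $K\to\infty$ and $\theta\to1$ proves
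Theorem \ref{TH:Main}. \hfill$\blacksquare$

\section{Conclusion} \label{SEC:Concl}

We have derived the full rate region of Nam, Chung, and Lee, and with
it the $\frac12$ bit gap, from a random code whose only algebraic
structure is one linear equation modulo a prime $p$. The uplink rates
come from two requirements on $p$. It must be much larger than the
relay's list size $L_R$, so that the sum is identified, and much
smaller than $|\cA_i|/M_i$, so that codewords rarely repeat. The
resulting code needs no shared dither and meets the power constraints
with every codeword. The noise distribution enters the achievability
proof only through Theorem \ref{TH:Balls} b). By the weak law of
large numbers, the same proof therefore covers any i.i.d.\ zero-mean
noises with the given variances, an extension also noted for lattice
schemes in \cite{OrdentlichErez}.

\end{document}
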